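\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ep}{\varepsilon}

\title[Generalised Temperley-Lieb algebras for all parameters]{Generalised Temperley-Lieb algebras of type $G(r,1,n)$ for all parameters and in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the generalised Temperley-Lieb algebra $TL_{r,1,n}$ of Lehrer and Lyu to a flat family over all values of its parameters, and give it a basis of planar diagrams. We show that it is graded cellular over every field, and determine its graded decomposition matrix in every characteristic, with no condition on the parameters.
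\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Temperley-Lieb algebras of types $B_n$ and $G(r,1,n)$}
The blob algebra of Martin and Saleur \cite{MS} is both a quotient of the Hecke algebra of type $B_n$ and an algebra of planar diagrams with marked strands. Its decomposition numbers were found by Martin and Woodcock \cite{MW00} in characteristic $0$ (see also \cite{GL03}), and by Cox, Graham and Martin \cite{CGM} in positive characteristic. Plaza and Ryom-Hansen \cite{PRH} gave it a grading, and Plaza \cite{Pl} computed the graded decomposition numbers in characteristic $0$. For regular weights and separated parameters, Libedinsky and Plaza \cite{LP} showed that in characteristic $p$ these are $p$-Kazhdan-Lusztig polynomials of type $\tilde A_1$.

Building on the generalised blob algebras \cite{MW03} and their graded cellular bases \cite{Bow,LRH}, Lehrer and Lyu \cite{LL} introduced an analogue $TL_{r,1,n}$ for the reflection group $G(r,1,n)$. It is the quotient of the cyclotomic Hecke algebra with parameters $q,v_1,\dots,v_r$ by certain idempotents. They work over a field of characteristic $0$ and assume that
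\begin{equation}\label{sep}
v_u/v_w\notin\{1,q,q^2\}\quad(u\neq w),\qquad (1+q)(1+q+q^2)\neq0 .
\end{equation}
Their main theorem gives the ungraded decomposition matrix, whose entries are $0$ or $1$. They leave open the problem of describing the algebra by diagrams. The sequel \cite{LL2} keeps the same hypotheses.

\subsection{Objectives of this paper}
Our aim is to remove all of these restrictions. In Definition \ref{def} we replace the idempotents by relations which make sense over any commutative ring and for any invertible parameters. Under \eqref{sep} the algebra is unchanged, and our extension is the only flat one. Theorem \ref{diag} gives a diagram basis, which solves the problem just mentioned. Theorem \ref{gc} shows that the algebra is graded cellular over every field.

The main result, Theorem \ref{main}, determines all graded decomposition numbers. For multipartitions $\lambda,\mu$ with the same content, supported on the same two components, it reads
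\[
[W(\lambda):L(\mu)]_t=\sum_{m\in\Sigma_p(\ell(\mu)),\ m\ge \ell(\lambda)}t^{\,m-\ell(\lambda)},
\]
except that the term $m=\ell(\lambda)$ is omitted if the longer columns of $\lambda$ and $\mu$ carry different parameters. Here $\ell$ counts walls, and $\Sigma_p(K)$ is obtained by changing signs in the $p$-adic expansion of $K$. The theorem covers equal and adjacent parameters, singular weights, and $q$ of order $1$, $2$ or $3$. In positive characteristic the multiplicities are unbounded. For $r=2$ the theorem overlaps with \cite{CGM,Pl,LP}, whose decomposition numbers are not used in the proof.

\subsection{The content of this work}
Section \ref{s2} fixes notation. In Section \ref{s3} we show that the ideal of $TL_{r,1,n}$ generated by the cup-cap elements is an ideal of a single blob algebra. The coefficient ring of this blob algebra parametrises the quadratic factors of $\prod_u(\xi-v_u)$. It follows that each cell module is a module for an ordinary blob algebra, as was shown in \cite{LL} under \eqref{sep}.

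In Section \ref{s4} we compute the graded characters of the cell modules as sums over paths. The degree of a path is the one familiar from \cite{PRH,Pl,LP}. The usual tableau bases are not available for all parameters, so we argue with diagrams.

In Section \ref{s5} we obtain the simple modules, when $q\ne1$, from those of ordinary Temperley-Lieb algebras by cutting off some initial strands. This idea is close to the boundary seam algebras of \cite{MRR,LS}, which are quotients of the blob algebra. Two reflection identities then reduce the main theorem to the known decomposition numbers of two-column Specht modules.

\section{Multipartitions, cyclotomic Hecke algebras and KLR algebras}\label{s2}

Throughout, $r,n\ge2$; the case $r=1$ is the ordinary Temperley-Lieb algebra. Let $R$ be a commutative ring, let $q,v_1,\dots,v_r\in R^\times$, and put $f(\xi)=\prod_u(\xi-v_u)$. When $R$ is a field we call it $F$. We then write $p\geq 0$ for its characteristic and $e\in\{1,2,\dots,\infty\}$ for the multiplicative order of $q$.

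\subsection{One-column multipartitions and paths}
Let $\fT$ be the set of one-column $r$-partitions of $n$ with at most two non-empty components. Suppose that $\lambda\in\fT$ is supported on the components $u\ne w$, with columns of lengths $a\ge b\geq0$ respectively. If $a=b$ we take $u<w$ and regard column $u$ as the longer one. The \emph{type} of $\lambda$ is
\[
(h;\alpha,\beta)=(a-b;v_u,v_w),
\]
and $h$ is its \emph{height}. We identify $(0;\alpha,\beta)$ with $(0;\beta,\alpha)$, and regard $(n;\alpha,\beta)$ as independent of $\beta$.

A \emph{path} is a sequence $\bz=(z_0,\dots,z_n)$ with $z_0=0$ and $z_j-z_{j-1}=\pm1$. Standard tableaux of shape $\lambda$ correspond to paths ending at $h$. An \emph{excursion} is the part of a path between two consecutive visits to $0$.

Let $R=F$ and fix $(\alpha,\beta)$. The $i$-th up step of a path has residue $q^{1-i}\alpha$, and the $i$-th down step has residue $q^{1-i}\beta$. This defines the residue sequence $\res\bz$. The underlying multiset is the \emph{content} of $\bz$, or of the corresponding multipartition.

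Call $z\in\mathbb Z$ a \emph{wall} if $q^z\beta=\alpha$. Put $\omega(z)=1$ if $z$ is a wall and $\omega(z)=0$ otherwise. The two steps leaving $z$ have the same residue exactly when $z$ is a wall. Hence $\res\bz$ is unchanged if we reflect in a wall the part of $\bz$ after a visit to that wall, or between two visits to it.

\begin{lem}\label{orbit}
If two paths have the same content, their endpoints are conjugate under the group generated by the reflections in the walls.
\end{lem}
\begin{proof}
If there is no wall, the two columns use different $q$-orbits and the endpoints are equal. Otherwise let the paths have $a,a'$ up steps and $b,b'$ down steps. Comparing the content with its multiple by $q^{-1}$ gives $\{q^{-a}\alpha,q^{-b}\beta\}=\{q^{-a'}\alpha,q^{-b'}\beta\}$. So either $q^{a-a'}=1$, and the endpoints differ by $2(a-a')$, or their midpoint $a-b'$ is a wall.
\end{proof}

The degree of a path is the sum of the degrees of its steps, where
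\begin{equation}\label{deg}
\deg(z\to z')=\begin{cases}
\omega(z)-\omega(z')&\text{if }z>z'\ge0\text{ or }z<z'\le-1,\\
\omega(z)&\text{if }\{z,z'\}=\{0,-1\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Thus, while moving towards the point $-\frac12$, a path gains $1$ on leaving a wall and loses $1$ on reaching one. Put
\[
\chi_{\alpha\beta}(z)=\sum_{\bz:\ z_n=z}t^{\deg\bz}\,[\res\bz].
\]
If $\alpha\ne\beta$, then $0$ is not a wall and $-\frac12$ may be replaced by $\frac12$, so $\chi_{\alpha\beta}(-z)=\chi_{\beta\alpha}(z)$. At $t=1$ this holds for all $\alpha,\beta$.

\subsection{Cyclotomic Hecke algebras}
The algebra $H=H(r,1,n)$ of \cite{AK} has generators $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$, to $f(T_0)=0$, and to $(T_j-q)(T_j+1)=0$ for $j\geq1$. Let $*$ be the anti-involution fixing the generators. Put
\[
X_1=T_0,\qquad X_{j+1}=q^{-1}T_jX_jT_j,\qquad U_j=T_j+1\quad(j\ge1).
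\]
The $X_j$ commute, and $H$ is spanned by the products $gT_w$, with $g$ a polynomial in the $X_j$ and $w\in\mathfrak S_n$. The element $U_j$ commutes with all polynomials symmetric in $X_j,X_{j+1}$, and
\begin{equation}\label{UXU}
U_j^2=(1+q)U_j,\qquad U_jX_jU_j=(X_j+X_{j+1})U_j .
\end{equation}
We also put
\[
E_j=\sum_{w\in\langle s_j,s_{j+1}\rangle}T_w=U_jU_{j+1}U_j-qU_j=U_{j+1}U_jU_{j+1}-qU_{j+1}.
\]

\subsection{The KLR grading}\label{klr}
Let $R=F$ and $I=\{q^jv_u: j\in\mathbb Z,\ 1\le u\le r\}$. We recall the grading of Brundan and Kleshchev \cite{BK} and Rouquier \cite{Rou}, using the polynomial representation as in \cite{Rou,Web}.

For an $\mathfrak S_n$-orbit in $I^n$, let $\hat P=\bigoplus_{\bi}F[[y_1,\dots,y_n]]e(\bi)$, summed over the orbit, and put $X_je(\bi)=i_j(1-y_j)e(\bi)$. Let $\mathcal Q$ be the skew group ring of $\mathfrak S_n$ over the total fraction ring of $\hat P$. The completion $\hat H$ of the affine Hecke algebra at this orbit is the subring of $\mathcal Q$ generated by $\hat P$ and the elements
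\[
U_j=(1+s_j)\rho_{j,j+1},\qquad\text{where }\rho_{ab}=\frac{X_a-qX_b}{X_a-X_b}.
\]
The algebra $H$ is the product of the quotients $\hat H/\langle f(X_1)\rangle$ over all orbits.

Put $c(i,j)=\delta_{i,qj}-\delta_{i,j}$. Then $\rho_{ab}$ is a unit of $\hat P$ times
\[
\bar\rho_{ab}=\sum_\bi(y_b-y_a)^{c(i_a,i_b)}e(\bi).
\]
Put $\bar U_j=(1+s_j)\bar\rho_{j,j+1}$ and $\psi_j=\sum_\bi e(s_j\bi)\bar U_je(\bi)$, so that $\bar U_j-\psi_j\in\hat P$. In $\mathcal Q$ we give $y_j$ degree $2$, and $we(\bi)$ degree $c(w\bi)-c(\bi)$, where $c(\bi)=\sum_{a<b}c(i_a,i_b)$. Then
\begin{equation}\label{degpsi}
\deg\psi_je(\bi)=c(i_j,i_{j+1})+c(i_{j+1},i_j).
\end{equation}
The elements $e(\bi),y_j,\psi_j$ generate a graded ring with completion $\hat H$, and this grading descends to $H$. For $q\ne1$ the ring is the KLR algebra of the quiver with arrows $qi\to i$. For $q=1$ we obtain the evident grading of the wreath product, with $\deg T_j=0$ for $j\geq1$.

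Put $\rho=\prod_{a<b}\rho_{ab}$ and $\bar\rho=\prod_{a<b}\bar\rho_{ab}$. The anti-involution $*$ fixes $\hat P$ and sends $w$ to $\rho^{-1}w^{-1}\rho$. Replacing $\rho$ by $\bar\rho$ gives an anti-involution $\star$ which fixes $\hat P$, $\bar U_j$ and $\psi_j$. The two differ by conjugation by a unit, so they preserve the same two-sided ideals.

The character of a graded module is $\ch M=\sum_\bi\dim_t(e(\bi)M)\,[\bi]$, and the $\bi$ which occur are its \emph{weights}. We call a character \emph{symmetric} if it is fixed by $t\mapsto t^{-1}$. For $q\ne1$ we use two standard facts about affine Hecke algebras, see \cite{GV,KL}. The characters of the simple modules are linearly independent, and the character of an induced module is the sum of the shuffles of the weights of its factors.

\section{The algebras $TL_{r,1,n}$ for arbitrary parameters}\label{s3}

\subsection{The definition}
For a polynomial $g(\xi)$, put
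\[
\partial g(\xi_1,\xi_2)=\frac{g(\xi_1)-g(\xi_2)}{\xi_1-\xi_2}.
\]

\begin{defn}\label{def}
The generalised Temperley-Lieb algebra over $R$ is
\[
A=TL_{r,1,n}=H(r,1,n)\big/\big\langle\,\partial f(X_1,X_2)U_1,\ E_1,\dots,E_{n-2}\,\big\rangle .
\]
\end{defn}

\begin{lem}\label{agree}
Over a field, and under \eqref{sep}, this is the algebra of \cite{LL}.
\end{lem}
\begin{proof}
The ideal of \cite{LL} is generated by the $E_j$ and by $r$ central idempotents of the semisimple algebra $H(r,1,2)$. These belong to the $r$-partitions with a single row of length $2$. On the module with this row in component $u$, the element $\partial f(X_1,X_2)U_1$ acts by $(1+q)\prod_{w\ne u}(qv_u-v_w)\ne0$. It kills every other simple module, since there either $U_1=0$, or the eigenvalues of $X_1,X_2$ are two distinct roots of $f$. So it generates the same ideal as those idempotents.
\end{proof}

Put $\ep_k=U_1U_3\cdots U_{2k-1}$ and $J_k=A\ep_kA$, with $J_0=A$ and $J_k=0$ for $2k>n$. In $A$ we have $T_jT_{j+1}U_j=-U_{j+1}U_j$ and $T_{j+1}T_jU_{j+1}=-U_jU_{j+1}$. Since $X_{j+2}=q^{-2}T_{j+1}T_jX_jT_jT_{j+1}$, this gives
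\begin{equation}\label{snake}
X_{j+2}U_j=q^{-2}U_jX_jU_{j+1}U_j .
\end{equation}

\subsection{The blob algebra over the ring of quadratic factors}
Let $\Lambda=R[\sigma_1,\sigma_2]$, where $\sigma_1=\xi_1+\xi_2$ and $\sigma_2=\xi_1\xi_2$. Put
\[
Z=\Lambda/(\partial f,\partial(\xi f)),\qquad Z'=Z[\xi]/(\xi^2-\sigma_1\xi+\sigma_2).
\]
As $\partial(\xi f)=f(\xi_1)+\xi_2\,\partial f$, we have $Z'=R[\xi_1,\xi_2]/(f(\xi_1),\partial f)$, with $\xi=\xi_1$. Define
\[
B_0=R[\xi]/(f),\qquad B_k=Z'\quad(0<2k<n),\qquad B_k=Z\quad(2k=n).
\]
The next proof uses the exterior power model of Grassmannian cohomology, cf.\ \cite{LT}.

\begin{lem}\label{rings}
The ring $B_k$ has an ordered $R$-basis $\{b_\lambda\}$, indexed by the $\lambda\in\fT$ of height $n-2k$, whose initial segments span ideals. If $\lambda$ has type $(h;\alpha,\beta)$, then $\xi,\sigma_1,\sigma_2$ (where defined) act on the factor belonging to $\lambda$ by $\alpha,\alpha+\beta,\alpha\beta$. The Schur polynomials $s_{(i,j)}$ with $r-2\ge i\ge j\ge0$ also form a basis of $Z$.
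\end{lem}
\begin{proof}
For $B_0$ take $g_u=\prod_{i<u}(\xi-v_i)$, noting that $\xi g_u=v_ug_u+g_{u+1}$. The ring $Z'$ is free over $B_0$, and its fibre at $\xi_1=v_u$ is $R[\xi_2]/(\prod_{w\ne u}(\xi_2-v_w))$. So the same construction applies twice.

For $Z$, identify $\bigwedge^2R[\xi]$ with $(\xi_1-\xi_2)\Lambda$. The submodule $fR[\xi]\wedge R[\xi]$ corresponds to $(\xi_1-\xi_2)(\partial f,\partial(\xi f))$, so $Z\cong\bigwedge^2B_0$ as a $\Lambda$-module. On the basis $g_u\wedge g_w$, $u<w$, the elements $\sigma_1,\sigma_2$ act triangularly with eigenvalues $v_u+v_w$ and $v_uv_w$. The basis $\xi^{i+1}\wedge\xi^j$ gives the Schur polynomials.
\end{proof}

Let $\cB$ be the blob algebra over $Z$. It has generators $X,U_1,\dots,U_{n-1}$ and relations
\begin{gather*}
U_j^2=(1+q)U_j,\qquad U_jU_{j\pm1}U_j=qU_j,\qquad U_iU_j=U_jU_i\quad(|i-j|>1),\\
X^2=\sigma_1X-\sigma_2,\qquad U_1XU_1=\sigma_1U_1,\qquad XU_j=U_jX\quad(j>1).
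\end{gather*}
We use the standard fact that $\cB$ is free over $Z$ on the $\binom{2n}{n}$ \emph{blob diagrams} \cite{MS,CGM,GL03,Mar}. These are the Temperley-Lieb diagrams in which each strand exposed to the left edge carries at most one dot. This fact is usually stated for a split quadratic relation. Its proof, by rewriting words as combinations of reduced words, does not use the splitting.

The element $X$ is a dot on the first strand, and $U_j$ is $q^{1/2}$ times the cup-cap diagram. Diagrams are multiplied by concatenation, and two dots on a strand are reduced by the quadratic relation. A loop has value $q^{1/2}+q^{-1/2}$, or $q^{-1/2}\sigma_1$ if it has one dot. The square root disappears when each diagram is rescaled to be a monomial in the generators. The ideal $\mathcal J_k=\cB\ep_k\cB$ is spanned by the diagrams with at least $k$ cups.

Half diagrams with $k$ cups and $h=n-2k$ undotted through strands correspond to paths ending at $h$. Reading from the left, step down at the right end of each cup and up at every other point. Then reflect in $0$ each excursion which comes from a dotted cup. The half diagram of $\ep_k$ gives $(0,1,0,\dots,1,0,1,2,\dots,h)$.

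A \emph{flip} at $j$ replaces $(z_{j-1},z_j,z_{j+1})=(z,z-1,z)$ by $(z,z+1,z)$, where $z\ge1$, or does the mirror image of this. For a path $\bz$ ending at $h$, the path $\bz^+=(|z_j|)_j$ is obtained from the path of $\ep_k$ by a sequence of flips, say at $j_1,\dots,j_l$. Put $|\bz|=l$, which depends only on the area under $\bz^+$, and put $U_\bz=U_{j_l}\cdots U_{j_1}$. The following are read off from the diagrams.
\begin{itemize}
\item[(a)] Up to a unit, $U_\bz\ep_k$ has upper half $\bz^+$. The cups of $\ep_k$ lying under one excursion merge into the outer cup of that excursion. The remaining cups merge into the first through strand.
\item[(b)] Multiplication by $U_j$ raises $|\bz|$ by at most $1$, modulo $\mathcal J_{k+1}$.
\item[(c)] Define $X_j\in\cB$ by the same formulae as in $H$. Then $q^aX_{2a+1}\ep_a$ is $\ep_a$ with a dot on its first through strand.
\end{itemize}
Here (c) follows by induction from \eqref{snake}, which holds in $\cB$ by the same calculation. Let $m_\bz$ be $U_\bz$ times one factor $X_{2a+1}$ for each negative excursion of $\bz$, where $2a$ is its starting time. Up to a unit, $m_\bz\ep_k$ is the diagram with upper half $\bz$ and the lower half of $\ep_k$.

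\subsection{The diagram basis}
Let $P\subseteq A$ be the subalgebra generated by the $X_j$, and let $\Lambda$ map to $P$ by $\xi_i\mapsto X_i$. Put $P_0=R[X_1]$. For $k\ge1$ let $P_k$ be generated by $\Lambda$ and, if $2k<n$, by $X_{2k+1}$. It commutes with $\ep_k$. We lift $b_\lambda$ to $P_k$ using $\xi=q^kX_{2k+1}$.

\begin{thm}\label{diag}
The assignment $T_0\mapsto X$, $U_j\mapsto U_j$ defines a homomorphism $\pi:A\to\cB$ which maps $J_1$ isomorphically onto $\mathcal J_1$, and
\[
TL_{r,1,n}\cong R[\xi]/(f)\times_{Z'}\cB .
\]
Thus $TL_{r,1,n}$ is free of rank $\binom r2\binom{2n}n-r^2+2r$. It has a basis consisting of the identity diagram with $0,1,\dots,r-1$ dots on its first strand, and the products $s_{(i,j)}D$, where $r-2\geq i\geq j\geq0$ and $D$ is a blob diagram with at least one cup.

Moreover, the elements $m_\bz b_\lambda\ep_km_{\bz'}^*$ form a cellular basis. Here $\lambda\in\fT$ has height $n-2k$, and $\bz,\bz'$ are paths ending at this height.
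\end{thm}
\begin{proof}
\emph{Step 1.} In $\cB$ we have $qX_2=\sigma_1U_1-U_1X-XU_1+X$. The relations then give $X_2X=XX_2$ and $X_2U_1=(\sigma_1-X)U_1$. The first identity is the braid relation for $T_0,T_1$. The second shows that $g(X_1,X_2)U_1=gU_1$ for $g\in\Lambda$, and in particular $\partial f(X_1,X_2)U_1=0$. Also $f(X)=0$, because $f(\xi)=0$ in $Z'$. So $\pi$ exists. All $U_j$ lie in $J_1$, and clearly $A/J_1\cong B_0$.

\emph{Step 2.} We show that $\Lambda$ commutes with $U_1AU_1$. Let $A'$ be generated by $U_3,\dots,U_{n-1}$. An ordinary Temperley-Lieb diagram with a cap at $(1,2)$ has a cup at some $(j,j+1)$. Therefore
\begin{equation}\label{AU}
AU_1=\sum_{j\geq1}P\,U_jU_{j-1}\cdots U_1A'.
\end{equation}
We have $P=P'+P'X_1$, where $P'$ is generated by $\Lambda,X_3,\dots,X_n$ and commutes with $U_1$. So it suffices to consider $U_1X_1^aU_j\cdots U_1$ for $a\in\{0,1\}$. For $j=1$ this lies in $\Lambda U_1$, by \eqref{UXU}. For $j\ge2$ it equals $qU_j\cdots U_3U_1$ or $q^2U_j\cdots U_3X_3U_1$, by \eqref{snake}. All of these commute with $\Lambda$.

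\emph{Step 3.} Right multiplication by $\Lambda$ preserves $AU_1$. It factors through $Z$, because $\partial f$ and $\partial(\xi f)=f(X_1)+X_2\,\partial f$ kill $U_1$. We claim that left multiplication by $X_1$ and the $U_j$ makes this $Z$-module a $\cB$-module. Two relations need checking. For $m\in AU_1$, Step 2 gives
\[
U_1X_1U_1m=\sigma_1U_1m=U_1m\sigma_1 .
\]
Next take $m=gU_j\cdots U_1a'$ as in \eqref{AU}. Since $X_1$ commutes with $gU_j\cdots U_2$,
\[
X_1^2m-X_1m\sigma_1+m\sigma_2=gU_j\cdots U_2\,(X_1^2-X_1\sigma_1+\sigma_2)\,U_1a'=0 .
\]

\emph{Step 4.} We claim that
\begin{equation}\label{span}
A\ep_k\subseteq\sum_\bz m_\bz P_k\ep_k+J_{k+1},
\end{equation}
and that $P_k$ acts on $\ep_k$ through $B_k$. For $k=0$ this follows from Step 1. For $n=2$ and $k=1$ it follows from $AU_1=\Lambda U_1+X_1\Lambda U_1$.

Let $n\ge3$ and $k\geq1$. Using Step 3, define $\phi:\cB U_1\to AU_1$ by $\phi(b)=b\cdot(q^{-1}U_2U_1)$. Then $\phi(mU_1)=mU_1$ for every monomial $m$ in the generators, so $\phi\pi$ is the identity on $AU_1$. Also $\phi(\mathcal J_{k+1}\cap\cB U_1)\subseteq J_{k+1}$. The claim now follows by applying $\phi$ to the corresponding statements in $\cB$, which are immediate from the diagram basis.

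\emph{Step 5.} By \eqref{span} and its image under $*$, the elements $m_\bz b_\lambda\ep_km_{\bz'}^*$ span $J_k$ modulo $J_{k+1}$. Those with $k\ge1$ are mapped by $\pi$ to an $R$-basis of $\mathcal J_1$. So they form a basis of $J_1$, and $\pi:J_1\to\mathcal J_1$ is bijective. Since $A/J_1=B_0$ and $\cB/\mathcal J_1=Z'$, we obtain the fibre product and the diagram basis. The rank is $r+\binom r2\big(\binom{2n}n-2\big)$. Finally, order $\fT$ by height and then as in Lemma \ref{rings}. The axioms of \cite{GL96} follow from \eqref{span} and that lemma.
\end{proof}

Take $R=\mathbb Z[q^{\pm1},v_1^{\pm1},\dots,v_r^{\pm1}]$. By Lemma \ref{agree} and Theorem \ref{diag}, $A$ is the image of $H$ in the algebra of \cite{LL} over the fraction field of $R$. It is therefore the only flat quotient of $H$ with this generic fibre.

\section{The cell modules and graded cellularity}\label{s4}

From now on $R=F$ is a field.

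\subsection{The cell modules}
Let $\lambda$ have type $(h;\alpha,\beta)$, with $h=n-2k$. Its cell module is
\[
W(\lambda)=A\ep_k\big/\big((A\ep_k\cap J_{k+1})+A\ep_k\mathfrak m\big),
\]
where $\mathfrak m$ is the maximal ideal of $P_k$ determined by the type. It depends only on the type and has a basis of half diagrams. It is a cell module for the blob algebra with $\sigma_1=\alpha+\beta$ and $\sigma_2=\alpha\beta$, in which a dot on the first through strand has value $\alpha$.

Let $\eta\in W(\lambda)$ be the image of $\ep_k$, and put $V=P\eta$. By (c), $V$ is spanned by the $2^k$ dotted versions of $\eta$. So
\[
V\cong C^{\otimes k},\qquad C=F[\xi]/((\xi-\alpha)(\xi-\beta)).
\]
By (c) and \eqref{UXU}, the elements $X_{2a-1}$ and $X_{2a}$ act on the $a$-th factor as $q^{1-a}\xi$ and $q^{1-a}(\alpha+\beta-\xi)$. As $U_jV=0$ for $j>2k$, the element $X_{2k+a}$ acts as the scalar $q^{1-k-a}\alpha$.

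Call $\lambda$ \emph{exceptional} if $h=0$ and $1+q=0=\alpha+\beta$.

\begin{lem}\label{simple}
If $\lambda$ is not exceptional, $W(\lambda)$ has a simple head $L(\lambda)$. These modules, one for each non-exceptional type, are the simple $A$-modules, and they are absolutely simple.

Suppose that $\lambda$ is supported on the components $u,w$. Apart from one copy of $L(\lambda)$ when it exists, each composition factor of $W(\lambda)$ is an $L(\mu)$ with $\mu$ supported on $u,w$, of greater height and of the same content.
\end{lem}
\begin{proof}
Consider the usual bilinear form on half diagrams. If $h>0$, two suitable half diagrams join without loops, so the form is non-zero. If $h=0$, two suitable half diagrams join into a single loop, with or without a dot, and any two produce at least one loop. So the form vanishes exactly in the exceptional case.

The form attached to the cell datum is this form multiplied by the image of $b_\lambda$ modulo $\mathfrak m$. We may choose each $b_\lambda$ inside a local factor of $B_k$, and then this scalar is non-zero for exactly one $\lambda$ of each type. The classification follows from \cite[Theorem 3.4]{GL96}.

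The radical of the form on half diagrams is killed by $J_k$, so its composition factors have greater height. They are simple modules for the blob algebra with parameters $v_u,v_w$, so they are supported on $u,w$. The symmetric polynomials in $X_1,\dots,X_n$ are central and act on $\eta$ by their values at the content of $\lambda$. This gives the last assertion.
\end{proof}

\subsection{Graded characters}

\begin{lem}\label{hom}
The defining ideal of $A$ and the ideals $J_k$ are homogeneous.
\end{lem}
\begin{proof}
In $\mathcal Q$ we have $E_1=\sum_{w\in\mathfrak S_3}w\rho_{12}\rho_{13}\rho_{23}$. Indeed, both sides are invariant under left multiplication by $s_1$ and $s_2$, and they have the same term in the longest element. Let $\bar E_1$ be given by the same formula with $\bar\rho_{ab}$ in place of $\rho_{ab}$. Then $E_1$ is $\bar E_1$ times a unit, so it generates the same ideal as the homogeneous elements $e(\bj)\bar E_1e(\bi)$. The same argument applies to the other $E_j$, and to
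\[
\ep_k=\bar\ep_k\vartheta,\qquad\text{where }\bar\ep_k=\bar U_1\bar U_3\cdots\bar U_{2k-1}\text{ and }\vartheta\in\hat P^\times .
\]

For the remaining generator, it is enough to show that $\partial f(X_1,X_2)e(\bi)$ is a unit times a homogeneous element of $H$. Let $N$ be the multiplicity of $i_2$ as a root of $f$. If $i_1\ne i_2$, the element equals $f(X_2)(X_2-X_1)^{-1}e(\bi)$, a unit times $y_2^Ne(\bi)$. If $i_1=i_2$, then $y_1^Ne(\bi)=0$, and the Leibniz rule shows that it is a unit times $\frac{y_1^N-y_2^N}{y_1-y_2}e(\bi)$.
\end{proof}

We next grade the cell modules. Put $c_k(\bi)=\sum_{a\le k}c(i_{2a-1},i_{2a})$. Then
\begin{equation}\label{degep}
\deg e(\bj)\bar\ep_ke(\bi)=c_k(\bj)+c_k(\bi).
\end{equation}
Lower the grading of $Ae(\bi)$ by $c_k(\bi)$. Then $A\bar\ep_k$ is a graded submodule of $\bigoplus_\bi Ae(\bi)$, in which $e(\bj)\bar\ep_k$ has degree $c_k(\bj)$. The algebra $P_k$ is graded: for $k\geq 1$ it consists of the images of the $s_1$-invariant elements involving only the positions $1,2,2k+1$. Hence its maximal ideal $\mathfrak m$ is graded too.

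Right multiplication by $\vartheta^{-1}$ identifies $A\ep_k$ with $A\bar\ep_k$, commutes with $P_k$ and preserves $J_{k+1}$. So $W(\lambda)$ becomes a graded module, with $e(\bj)\eta$ in degree $c_k(\bj)$. We always use this grading.

\begin{thm}\label{char}
If $\lambda$ has type $(h;\alpha,\beta)$, then $\ch W(\lambda)=\chi_{\alpha\beta}(h)$.
\end{thm}
\begin{proof}
Let $W_l$ be spanned by the results of applying words of length at most $l$ in the $U_j$ to $V$. By (a) and (b), it is the span of the half diagrams $\bz$ with $|\bz|\le l$.

Modulo shorter words with coefficients in $\hat P$, a word in the $\psi_j$ equals the same word in the $U_j$ times a unit of $\hat P$. Likewise $gU_j\equiv U_js_j(g)$ modulo $\hat P$, for $g\in\hat P$. Hence $W_l$ is $\hat P$-stable and can be defined equally well by the $\psi_j$.

Fix a non-negative path $\bz^+$ ending at $h$, with $|\bz^+|=l$. Consider
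\[
\theta:V\to W_l/W_{l-1},\qquad \theta(x)=U_{\bz^+}x .
\]
Its image is spanned by the dotted versions of $\bz^+$, and its kernel is $\hat P$-stable. By (a), $\theta$ multiplies together the factors of $C^{\otimes k}$ belonging to each excursion, and evaluates the remaining factors at $\alpha$. Let $\psi_{\bz^+}$ be the word in the $\psi_j$ corresponding to $U_{\bz^+}$. By the previous paragraph, $\psi_{\bz^+}$ also maps a basis of $V/\ker\theta$ to a basis of the image of $\theta$.

For each path $\bz$ lying over $\bz^+$, let $\bz^\circ$ be obtained from $\bz$ by undoing all the flips. It oscillates between $0$ and $\pm1$ for $2k$ steps and then rises. Put
\[
\eta_\bz=\begin{cases}
e(\res\bz^\circ)\,\eta&\text{if }\alpha\ne\beta,\\
\prod y_{2a+1}\cdot e(\res\bz^\circ)\,\eta&\text{if }\alpha=\beta,
\end{cases}
\]
with one factor $y_{2a+1}$ for each negative excursion of $\bz$, starting at time $2a$. In the first case $\eta_\bz$ is a tensor product of primitive idempotents of $C$, constant along each excursion. In the second case $C=F[y]/(y^2)$. In both cases the $\eta_\bz$ give a basis of $V/\ker\theta$. So the vectors $\psi_{\bz^+}\eta_\bz$, for all $\bz$ ending at $h$, form a homogeneous basis of $W(\lambda)$, and their weights are the $\res\bz$.

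It remains to find their degrees. Suppose first that $\omega(0)=0$, or that $\bz=\bz^+$. An oscillation $(0,\pm1,0)$ of $\bz^\circ$ contributes $\omega(\pm1)-\omega(0)$ both to \eqref{deg} and to $c_k(\res\bz^\circ)$. A flip at height $z$ changes the degree of a path by $\omega(z+1)+\omega(z-1)-2\omega(z)$. By \eqref{degpsi} this is the degree of the corresponding $\psi_j$. So $\psi_{\bz^+}\eta_\bz$ has degree $\deg\bz$.

If $\omega(0)=1$, reflecting a positive excursion in $0$ preserves the residues and raises \eqref{deg} by $2$. This is the degree of the extra factor $y_{2a+1}$.
\end{proof}

\begin{thm}\label{gc}
Over any field and for any parameters, $TL_{r,1,n}$ is a graded cellular algebra in the sense of \cite{HM}. Its cell modules are shifts of the $W(\lambda)$, $\lambda\in\fT$. The head $L(\lambda)$ of a non-exceptional $W(\lambda)$ has symmetric character.
\end{thm}
\begin{proof}
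The ring $B_k$ is the quotient of $P_k$ by the annihilator of $\bar\ep_k$ modulo $J_{k+1}$. By Lemma \ref{hom} and \eqref{degep}, this ideal is homogeneous. So we may choose each $b_\lambda$ homogeneous and inside a local factor of $B_k$.

The last proof gives, for each type, homogeneous elements $a_\bz\in Ae(\res\bz^\circ)$ such that $a_\bz\eta$ is the basis vector of degree $\deg\bz$. The module $(A\bar\ep_k+J_{k+1})/J_{k+1}$ is free over $B_k$. By Nakayama's lemma, the $a_\bz\bar\ep_k$ form a basis of its summand over the local factor of that type.

The anti-involution $\star$ preserves the defining ideal of $A$ and the $J_k$, and it fixes $b_\lambda\bar\ep_k$. As in Step 5 of Theorem \ref{diag}, the elements $a_\bz b_\lambda\bar\ep_ka_{\bz'}^\star$ span $A$, and hence form a cellular basis. By \eqref{degep} they have degree $\deg\bz+\deg\bz'+\deg b_\lambda$.

The cell module of $\lambda$ is thus $W(\lambda)$ shifted by $\frac12\deg b_\lambda$. Its form can be non-zero only if $\deg b_\lambda=0$. The last assertion now follows from the self-duality of the simple modules of a graded cellular algebra \cite{HM}.
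\end{proof}

\section{Irreducible representations and decomposition numbers}\label{s5}

We write $[M:L]_t$ for graded multiplicities, and may assume that $F$ is algebraically closed. Put $\Sigma_p(K)=\{K\}$ if $p=0$ or $K=0$. Otherwise write $K=\sum_{i\le s}K_ip^i$, with $0\le K_i<p$ and $K_s\ne0$, and put
\[
\Sigma_p(K)=\{K_sp^s\pm K_{s-1}p^{s-1}\pm\dots\pm K_0\}.
\]
For $K>0$, the elements of $\Sigma_p(K)$ are positive and have the parity of $K$.

Suppose that $\beta=q^{x_0}\alpha$. In this section we use the coordinate $x=x_0+z$ and write $\chi(x)=\chi_{\alpha\beta}(x-x_0)$. Paths now start at $x_0$, and the walls are the multiples of $e$ (only $0$ if $e=\infty$). If $1\le x_0\le e$, the degree \eqref{deg} counts the walls left and reached while moving towards the interval $(0,e)$.

\subsection{Two-column Specht modules}
Let $S^x$ be the Specht module of $H(1,1,N)$, with $T_0=\gamma$, for the partition with at most two columns whose lengths differ by $x-1\geq 0$. It has the same composition factors as the Temperley-Lieb cell module with $x-1$ through strands. The corresponding simple module $D^x$ is non-zero unless $x=1$ and $1+q=0$. The following is due to James \cite{Jam} and Donkin \cite{Don}; see \cite{Spe} for this formulation.

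\begin{thm}\label{james}
Suppose that $D^y\neq0$. Write $y=eK+c$ with $0\le c<e$, where $K=0$ if $e=\infty$. Then $[S^x:D^y]=1$ if $x=em\pm c$ for some $m\in\Sigma_p(K)$, and $[S^x:D^y]=0$ otherwise.
\end{thm}

For $q=1$ we have $e=1$ and $c=0$, and this is the theorem for symmetric groups.

Now let $q\ne1$. By \cite{BKW}, $S^x$ is graded and $D^x$ has symmetric character. The character of $S^x$ is the sum of $t^{\deg\bz}[\res\bz]$ over the paths of length $N$ from $1$ to $x$ which stay positive. Here $(\alpha,\beta)=(\gamma,q\gamma)$ and $x_0=1$. The graded form of Theorem \ref{james} was found by de Boeck, Evseev, Lyle and Speyer \cite{BELS}. We include a short proof in our notation.

\begin{lem}\label{lev1}
Let $q\ne1$. In the notation of Theorem \ref{james}, $[S^x:D^y]_t=1$ if $x=em+c$, and $[S^x:D^y]_t=t$ if $x=em-c$ and $c>0$. If $x<e$, the weights of $D^x$ are those of the positive paths to $x$ which meet no wall.
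\end{lem}
\begin{proof}
Let $\Xi(x)$ be the part of $\ch S^x$ which comes from paths whose last wall, if any, is at most $x$. Cut such a path at its visits to walls. A piece which returns to the same wall has degree $-1$ if it lies above the wall, and $1$ if it lies below. All other pieces have degree $0$. Reflecting all the returning pieces shows that $\Xi(x)$ is symmetric.

If $x$ is a wall, or $e=\infty$, then $\ch S^x=\Xi(x)$. Otherwise let $x'$ be the reflection of $x$ in the next wall above it. Reflecting the last piece of a path gives
\[
\ch S^x=\Xi(x)+t\,\Xi(x').
\]
So $\Xi(x)=\sum_ya_{xy}\ch D^y$, with symmetric Laurent polynomials $a_{xy}$.

By Theorem \ref{james}, $[S^x:D^y]_t$ is $0$ or a power of $t$. We use downward induction on $x$ to show that $a_{xy}\in\{0,1\}$. If $x$ is a wall, if $e=\infty$, or if $a_{x'y}=0$, symmetry forces $[S^x:D^y]_t=a_{xy}\in\{0,1\}$. If $a_{x'y}=1$, it forces $[S^x:D^y]_t=t$ and $a_{xy}=0$.

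Let $c>0$ and $m\in\Sigma_p(K)$. If $x=em-c$, then $x'=em+c$. If $x=em+c$, then $x'=e(m+2)-c$, which by parity is not of the form $em'+c$ with $m'\in\Sigma_p(K)$. The same induction therefore shows that $a_{xy}=1$ exactly when $x=em+c$ with $m\in\Sigma_p(K)$. This gives the multiplicities. It also gives $\Xi(x)=\ch D^x$ for $x<e$.
\end{proof}

\subsection{The irreducible representations of $TL_{r,1,n}$}
Let $q\neq1$, let $(\alpha,\beta)=(v_u,v_w)$ with $u\ne w$, and suppose that $\beta=q^{x_0}\alpha$ with $1\le x_0\le e$. Let $L(x)$ be the simple module of type $(x-x_0;\alpha,\beta)$ if $x\ge x_0$, and of type $(x_0-x;\beta,\alpha)$ if $x<x_0$. Put $L(x)=0$ if there is no such module. If $\alpha\ne\beta$, the non-zero $L(x)$ are pairwise non-isomorphic. If $\alpha=\beta$, then $x_0=e$ and the same holds for those with $x\ge e$.

\begin{lem}\label{cut}
Take $N=n+x_0-1$. For $x>0$ we have
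\[
\chi(x)-t\,\chi(-x)=\sum_y[S^x:D^y]_t\,\ch L(y),
\]
where $y$ runs over $y>0$ if $\alpha\ne\beta$, and over $y\ge e$ if $\alpha=\beta$.
\end{lem}
\begin{proof}
Put $d=x_0-1$ and $\gamma=q^d\alpha$, so that $q\gamma=\beta$. For an $H(1,1,N)$-module $M$, let $M'$ be the sum of the weight spaces whose weights begin with $(\gamma,q^{-1}\gamma,\dots,q^{1-d}\gamma)$. This is an exact functor to modules for the affine Hecke algebra on the last $n$ positions.

None of $1,\dots,d$ is a wall. So a path from $1$ has such a weight exactly when it begins with $d$ up steps. Hence $\ch(S^x)'$ is the sum over the positive paths from $x_0$ to $x$. If a path from $x_0$ to $x$ meets $0$, reflect it after its last visit to $0$. This lowers the degree by $1$ and gives a bijection onto the paths ending at $-x$. Therefore
\[
\ch(S^x)'=\chi(x)-t\,\chi(-x).
\]

We next show that $(D^y)'$ is simple or zero, by an argument from \cite{GV}. Let $M$ be a simple module for an affine Hecke algebra, no weight of which begins with $(i,i)$. Let $M_i$ be the sum of its weight spaces with first entry $i$. If $M_i\neq0$, choose a submodule of $M_i$ which is simple for the parabolic subalgebra of type $(1,\ast)$. The module induced from it maps onto $M$. By the shuffle formula, this submodule accounts for all weights of the induced module which begin with $i$. So it equals $M_i$, which is therefore simple.

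Apply this successively with $i=q^{-j}\gamma$ for $0\le j<d$. After $j+1$ up steps the next residue is $q^{-j-1}\gamma$ or $q\gamma$. Neither equals $i$, because $q\ne1$ and $j+1<e$. So the hypothesis holds at each stage.

We now prove $(D^y)'\cong L(y)$, for $y$ in the stated range, by downward induction on $y$. Suppose that $L(y)\ne0$. By Theorem \ref{char} and Lemma \ref{simple}, $L(y)$ occurs in $\chi(y)$. It does not occur in $\chi(-y)$, because $y+x_0>|y-x_0|$. So it is a composition factor of $(S^y)'$. It is not isomorphic to $(D^{y_1})'\cong L(y_1)$ for any $y_1>y$, so it is $(D^y)'$. The gradings agree because both characters are symmetric.

If $L(y)=0$, then either $|y-x_0|>n$ and $(S^y)'=0$, or the type is exceptional. In the latter case $e=2$, $y=x_0=1$ and $D^y=0$.

Finally let $\alpha=\beta$ and $y<e$. A path which begins with $d=e-1$ up steps meets a wall, so $(D^y)'=0$ by Lemma \ref{lev1}.
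\end{proof}

\subsection{Decomposition numbers}
Fix two components $u\ne w$. If $\nu\in\fT$ is supported on them, with type $(h;\alpha,\beta)$ relative to these two components, put
\[
\ell(\nu)=\#\{\,0\le j\le h:\ q^j\beta=\alpha\,\}.
\]
This is the number of walls between $0$ and $h$, endpoints included. We can now state and prove the main theorem.

\begin{thm}\label{main}
Let $F$ be any field, of characteristic $p\geq0$, and let $q,v_1,\dots,v_r\in F^\times$ be arbitrary. Let $\lambda\in\fT$ be supported on the components $u\ne w$. Every composition factor of the $TL_{r,1,n}$-module $W(\lambda)$ is a shift of some $L(\mu)$, where $\mu$ is non-exceptional, is supported on $u,w$, and has the same content as $\lambda$. For each such $\mu$,
\[
[W(\lambda):L(\mu)]_t=\sum_{m}t^{\,m-\ell(\lambda)} .
\]
The sum is over the $m\in\Sigma_p(\ell(\mu))$ with $m\ge\ell(\lambda)$ if the longer columns of $\lambda$ and $\mu$ carry the same parameter, and with $m>\ell(\lambda)$ otherwise.
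\end{thm}
\begin{proof}
The first assertion is part of Lemma \ref{simple}. Let $\{\alpha,\beta\}=\{v_u,v_w\}$.

\emph{Case 1: there is no wall.} By Lemma \ref{orbit}, $\mu=\lambda$. So $W(\lambda)$ is simple, and $\ell(\lambda)=0$.

\emph{Case 2: $q=1$ and $\alpha=\beta$.} Let $\lambda$ have height $h$, so that $\ell(\lambda)=h+1$. Let a dot now stand for $y_1=1-X_1/\alpha$. The part of $W(\lambda)$ in degree $2j$ is spanned by the half diagrams with $j$ dots. Two dots on a strand give zero, as does a dot on a loop or on a through strand.

Cut each dotted cup into two through strands. This identifies the part in degree $2j$ with the ordinary Temperley-Lieb cell module with $h+2j$ through strands. The $U_i$ have degree $0$ and $y_1$ has degree $2$, so $y_1$ kills every composition factor, and $L(\mu)=D^{\ell(\mu)}$. Hence
\[
[W(\lambda):L(\mu)]_t=\sum_{j\ge0}t^{2j}\,[S^{\ell(\lambda)+2j}:D^{\ell(\mu)}].
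\]
Theorem \ref{james} gives the result.

\emph{Case 3: $e=\infty$ and there is a wall.} Interchanging $\alpha$ and $\beta$ if necessary, assume that $x_0\ge0$. By Lemma \ref{orbit}, the only point other than $x$ which can have the same content is $-x$. If $x_0=0$, these give the same type, so $W(\lambda)$ is simple, as the formula says.

Let $x_0>0$. For $x\le0$, Lemma \ref{simple} gives $\chi(x)=\ch L(x)$, and here $\ell=1$. For $x>0$, Lemma \ref{cut} then gives $\chi(x)=\ch L(x)+t\,\ch L(-x)$, and here $\ell=0$. Again this agrees with the formula.

\emph{Case 4: $1<e<\infty$ and there is a wall.} Let $\alpha$ be the parameter of the longer column of $\mu$, and choose $1\le x_0\le e$. Then $L(\mu)=L(y)$ for some $y=eK+c\ge x_0$, where $0\le c<e$ and $K=\ell(\mu)$.

Let $\lambda$ have height $h$. Put $x=x_0+h$ if its longer column has parameter $\alpha$, and $x=x_0-h$ otherwise. Then $\ch W(\lambda)=\chi(x)$ by Theorem \ref{char}, and $x\equiv\pm y\pmod{2e}$ by Lemma \ref{orbit}. Moreover $\ell(\lambda)=\ell(x)$, where
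\[
\ell(x)=\lfloor x/e\rfloor\quad(x>0),\qquad \ell(x)=1+\lfloor -x/e\rfloor\quad(x\le0).
\]

If $K=0$, then $x_0$ and $y$ lie in $(0,e)$. Every other point of the orbit of $y$ lies outside this interval and is farther from $x_0$. By Lemma \ref{simple}, $L(\mu)$ occurs only for $\lambda=\mu$, as the formula says.

Let $K\ge1$. For any integer $x$, let $D(x)$ be the coefficient of $\ch L(y)$ in $\chi(x)$. Lemma \ref{cut} gives
\begin{equation}\label{r1}
D(x)=[S^x:D^y]_t+t\,D(-x)\qquad(x>0).
\end{equation}
We claim that also
\begin{equation}\label{r2}
D(x)=t\,D(2e-x)\qquad(x<e).
\end{equation}
If $\alpha\ne\beta$, apply Lemma \ref{cut} to the pair $(\beta,\alpha)$, whose coordinate is $e-x$. It shows that $\chi(x)-t\,\chi(2e-x)$ involves only the $L(y_1)$ with $y_1<e$, and $y\ge e$. If $\alpha=\beta$, every path starts on the wall $e$. Reflecting after the last visit to $e$ gives $\chi(x)=t\,\chi(2e-x)$. This proves the claim.

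Since $D(x)=0$ for large $x$, equations \eqref{r1} and \eqref{r2} give
\[
D(x)=\sum_{j\ge0}t^{2j}\,[S^{x+2je}:D^y]_t\qquad(x>0).
\]
Let $x>0$ be congruent to $\pm y$ modulo $2e$, and let $m\in\Sigma_p(K)$. Exactly one point of the set $\{em+c,em-c\}$ is congruent to $x$ modulo $2e$. This point is at least $x$ if and only if $m\ge\ell(x)$. By Lemma \ref{lev1}, it then contributes $t^{m-\ell(x)}$. Hence
\[
D(x)=\sum_{m\in\Sigma_p(K),\ m\ge\ell(x)}t^{\,m-\ell(x)}\qquad(x>0).
\]
This is the required formula for $x\ge x_0$. It is also the required formula for $0<x<x_0$, because then $\ell(x)=0\notin\Sigma_p(K)$. For $x\le0$ we have $\ell(2e-x)=\ell(x)+1$, so \eqref{r2} gives the sum over $m>\ell(x)$.
\end{proof}

In characteristic $0$ the sum has at most one term. In the setting of \cite{LL}, the cell modules there have the same ungraded characters as ours. So we recover the decomposition matrix of \cite{LL}, together with its grading. That matrix is no longer correct in positive characteristic, even under \eqref{sep}.

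\begin{exmp}
Let $p>0$ and $1<e<\infty$, and suppose that $v_w/v_u$ is a power of $q$ other than $1$. Let $\lambda$ and $\mu$ have the same content, with $\ell(\lambda)=0$ and $\ell(\mu)=p^{s+1}-1$. Then $L(\mu)$ occurs $2^s$ times in $W(\lambda)$. For $p=2$ and $s=1$ the graded multiplicity is $t+t^3$.
\end{exmp}

\begin{cor}\label{ss}
Over any field, $TL_{r,1,n}$ is quasi-hereditary if and only if the $v_u$ are distinct and no $\lambda\in\fT$ is exceptional. It is semisimple if and only if $v_u\ne q^jv_w$ for all $u\ne w$ and $|j|<n$.
\end{cor}
\begin{proof}
A cellular algebra is quasi-hereditary exactly when it has as many simple modules as cell modules \cite{GL96,KX}. So the first statement follows from Lemma \ref{simple}. For the second we may then assume that the $v_u$ are distinct.

Suppose that $v_u=q^jv_w$ with $0<j<n$. Let $\mu$ be the single column in component $u$. Reflect its path in the wall $z=j$, and let $\lambda$ be the shape obtained. Then $\lambda$ and $\mu$ have the same content, and $\ell(\lambda)<\ell(\mu)$. By Theorem \ref{main}, $L(\mu)$ occurs in $W(\lambda)$, so the algebra is not semisimple.

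Conversely, suppose that no pair of components has a wall with $|z|<n$. Then no $\lambda$ is exceptional, and for each pair a path is determined by its residue sequence. So distinct cell modules supported on the same pair have no weight in common. By Lemma \ref{simple}, the cell modules are simple and pairwise non-isomorphic, and the algebra is semisimple.
\end{proof}

When the $v_u$ are powers of $q$, this is the semisimplicity criterion of \cite{LL}. In general it places no condition on $q$ alone.

\section{Further problems}

We have determined the composition factors of the cell modules, but not their submodule lattices. For the ordinary Temperley-Lieb algebra in mixed characteristic, these were described by Martin, Sen\'ecal and Spencer \cite{MSS}. The functor in Lemma \ref{cut} transfers information about them to $TL_{r,1,n}$, but the extensions between the factors separated by \eqref{r1} and \eqref{r2} remain to be found.

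The algebras attached in \cite{LL2} to the other imprimitive reflection groups are fixed point subalgebras of $TL_{r,1,n}$. It would be interesting to use Theorem \ref{diag} to describe them by diagrams, and to find their decomposition numbers when the characteristic divides the order of the automorphism.

\end{document}
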